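\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}\,}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\CC{\mathcal{C}}
\def\LL{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\on}{\text{ on }}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{Persistence probabilities of weighted sums of stationary sequences: an invariance principle and a sharp moment threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q_n$ be the probability that the weighted sums $\sum_{i\le\ell}\sigma(i)\xi_i$ of a stationary sequence, with $\sigma(i)\sim i^p$, stay negative for $\ell\le n$. We prove an invariance principle for persistence exponents which needs neither Gaussian inputs nor non-negative correlations. For moving averages with non-negative, polynomially decaying coefficients, of short or long memory, it determines $q_n$ up to a factor $n^{o(1)}$ for \emph{every} centered innovation law of finite variance. In contrast to the independent case, finite variance does not give universality. The Gaussian exponent $\theta(p,H)$ applies if and only if the left tail has all moments below a critical order, which we identify. For Gaussian sequences we obtain the exponent for all $H\in(0,1)$ and correlations of any sign. We also find the growth of $\theta(p,H)$ in $p$, answering a question of Aurzada and Mukherjee, and prove universality of the persistence exponent of the heat equation.
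\end{abstract}

{\footnotesize
\noindent{\bf Keywords:} first passage time; invariance principle; linear process; long memory; persistence probability.

\noindent{\bf AMS 2020 subject classification:} Primary: 60F10, 60G10; Secondary: 60F17, 60G15, 60G22.\par}

\section{Introduction}

For sums of independent centered random variables, the probability of staying on one side of a level is governed by the variance. Denisov, Sakhanenko and Wachtel \cite{DSV} proved this under Lindeberg's condition alone. In particular, let $\{\xi_i\}$ be i.i.d., centered and of finite positive variance, and let $\sigma(i)\sim i^p$ be positive weights with $p>-1/2$. Then
\begin{equation}\label{eq:qn}
q_n:=\P\big(\max_{1\le \ell\le n}S_\ell<0\big),\qquad S_\ell:=\sum_{i=1}^\ell\sigma(i)\xi_i,
\end{equation}
satisfies $q_n=n^{-(p+1/2)+o(1)}$, whatever the law of $\xi_1$.

Aurzada and Mukherjee \cite{AM} studied \eqref{eq:qn} for correlated sequences, under two restrictions: $\{\xi_i\}$ is Gaussian, and its correlations are non-negative. For summable correlations they recovered the exponent $p+1/2$. For correlations of order $i^{2H-2}$ with $H>1/2$ they found a new exponent $\theta(p,H)$. It is natural to ask whether these exponents are universal, as the one in \cite{DSV} is. Weak convergence alone cannot decide this, because persistence is a rare event involving $\log n$ scales at once.

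In this paper we prove an invariance principle for persistence exponents which is free of both restrictions. It concerns processes that are sums of independent contributions, one for each scale, converging weakly to a Gaussian limit. Apart from a bounded initial stretch, such a process always persists at least as easily as its limit. It can persist more easily only if single contributions hold it down over many scales, and the principle bounds the gain from this mechanism.

For weighted sums of moving averages this bound turns out to be exact. We obtain a formula for $q_n$ that covers all innovation laws of finite variance, and with it a necessary and sufficient moment condition for universality. The number of moments needed tends to infinity with $p$, even for summable correlations. So the direct analogue of \cite{DSV} is false. All our results on probabilities are on the logarithmic scale, as in \cite{AM}.

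We turn to earlier work; surveys are \cite{AS,BMS}. Weighted independent sums were treated in \cite{AB,DSV}, and unweighted correlated sums in \cite{AGP}, by a method that relies on stationary increments. Existence and continuity of exponents for Gaussian processes were established in \cite{DM1,DM2,AM} for non-negative correlations, and in \cite{FFM} for stationary processes without a sign condition. For Kac polynomials, universality was proved in \cite{DPSZ} assuming all moments, and by Ghosal and Mukherjee \cite{GM} assuming finite variance. The latter paper is the closest to ours in method. It splits the polynomial into independent blocks, applies weak convergence to each block, and bounds the influence of distant blocks by second moments. We use the same scheme. In our setting, however, distant influences can dominate and have to be computed. The repair of the junctions between blocks in our lower bound is also a different argument. A moment threshold is known as well for random walks in cones \cite{DW}. We are not aware of previous results on \eqref{eq:qn} for correlated non-Gaussian sequences with non-constant weights.

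Section~\ref{sec:main} states the main results and Section~\ref{sec:tools} the invariance principle. Sections~\ref{sec:linear}, \ref{sec:gauss} and \ref{sec:heat} treat moving averages, Gaussian sequences and the heat equation. The invariance principle is proved in Section~\ref{sec:prooftools}.

\section{Main results}\label{sec:main}

Throughout, $\sigma(i)>0$, $\sigma(i)\sim i^p$, and $q_n$ is given by \eqref{eq:qn}. We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if $f\lesssim g\lesssim f$.

\begin{defn}
Let $H\in(0,1)$ and $p>-H$, and let $B^H$ be a fractional Brownian motion. Set
$$
Z_{p,H}(t):=e^{-(p+H)t}\int_0^{e^t}x^p\,dB^H(x),\qquad
\theta(p,H):=-\lim_{T\to\infty}\frac1T\log\P(Z_{p,H}<0\on[0,T]),
$$
where the integral is defined by integration by parts.
\end{defn}

The process $Z_{p,H}$ is stationary. The limit exists and lies in $(0,\infty)$; see Section~\ref{sec:gauss}. For $H>1/2$ it is the exponent of \cite{AM}. One has $\theta(p,1/2)=p+1/2$, this being the Ornstein--Uhlenbeck case, and $\theta(0,H)=1-H$ by \cite{Mol}. For $H\ge1/2$ we shall use the bounds
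\begin{equation}\label{eq:apriori}
\theta(p,H)\le p+H,\qquad\text{and}\qquad \theta(p,H)\le 1-H\quad\text{if }p\le0 .
\end{equation}
Only $H>1/2$ needs comment. The first bound follows from Slepian's lemma, since the correlation of $Z_{p,H}$ at lag $\tau$ is at least $e^{-(p+H)\tau}$. For the second, take fractional Gaussian noise and $\sigma(i)=i^p$, so that $q_n=n^{-\theta(p,H)+o(1)}$ by \cite[Theorem 2.9]{AM}. If $p\le0$ and the unweighted sums are negative up to time $n$, then so are the weighted ones, by Abel summation.

\subsection{Moving averages with arbitrary innovations}

Let $\{\eps_j\}_{j\in\Z}$ be i.i.d.\ with $\E\eps_0=0$ and $\E\eps_0^2=1$. Let
\begin{equation}\label{eq:linear}
\xi_i=\sum_{l\ge0}a_l\,\eps_{i-l},\qquad a_l\ge0,\quad a_l\sim l^{-\gamma},\quad \gamma\in(\tfrac12,\infty)\setminus\{1\}.
\end{equation}
Put
$$
H:=\max\big(\tfrac12,\tfrac32-\gamma\big),\qquad \nu:=\max\big(\tfrac12,\gamma-\tfrac12\big).
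$$
For $\gamma>1$ the correlations are summable, and for $\gamma<1$ they are of order $i^{2H-2}$. These are the two regimes of \cite{AM}.

\begin{thm}\label{thm:linear}
Assume \eqref{eq:linear} and $p>-H$, and let $V:=\max(1,-\eps_0)$. Then, as $n\to\infty$,
\begin{equation}\label{eq:main}
q_n=n^{o(1)}\,\E\bigg[V^{1/\gamma}\min\Big(1,\frac{V^{1/\nu}}{n}\Big)^{\theta(p,H)}\bigg].
\end{equation}
\end{thm}

The formula has a simple reading. An innovation of size $-x$, placed at any of about $x^{1/\gamma}$ sites in the past, keeps the sums negative until time $x^{1/\nu}$. From then on they persist at the Gaussian rate. The theorem says that no other strategy does better, however irregular the tails are.

\begin{cor}\label{cor:threshold}
In the setting of Theorem~\ref{thm:linear}, let
$$
r_c:=\frac{\theta(p,H)}{\nu}+\frac1\gamma .
$$
\begin{enumerate}
\item[(a)] $q_n=n^{-\theta(p,H)+o(1)}$ if and only if $\E V^r<\infty$ for all $r<r_c$.
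\item[(b)] If $\P(\eps_0\le-x)=x^{-\alpha+o(1)}$ as $x\to\infty$, with $\alpha\ge2$, then
$$
\lim_{n\to\infty}\frac{\log q_n}{\log n}=-\min\Big(\theta(p,H),\ \nu\big(\alpha-\tfrac1\gamma\big)\Big).
$$
\end{enumerate}
\end{cor}

\paragraph{Examples.}
{\bf (i)} If $p\le0$, then \eqref{eq:apriori} gives $r_c<2$, so finite variance suffices. In particular, the unweighted sums of \eqref{eq:linear} always have exponent $1-H$.

{\bf (ii)} If $\gamma>1$, then $r_c=\frac{2p+1}{2\gamma-1}+\frac1\gamma$. For $\gamma=2$, $p=3$ and $\alpha=5/2$ the exponent is $3$. The Gaussian sequence with the same covariance has exponent $7/2$, and so does the i.i.d.\ sequence $\{\eps_i\}$.

{\bf (iii)} If $\gamma<1$, then $r_c=2\theta(p,H)+\frac{2}{3-2H}$. By Theorem~\ref{thm:largep} below, this grows like $p^{2-2H}\log p$.

\subsection{Gaussian sequences with correlations of any sign}

For Gaussian sequences and monotone weights, the growth of the variance of the unweighted sums already determines the exponent. The correlations may oscillate, and the spectral measure may be singular.

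\begin{thm}\label{thm:gauss}
Let $\{\xi_i\}$ be a centered stationary Gaussian sequence with $\Var(\xi_1+\dots+\xi_n)\sim cn^{2H}$, where $c>0$ and $H\in(0,1)$. Let $\sigma$ be monotone and $p>-H$. Then $q_n=n^{-\theta(p,H)+o(1)}$.
\end{thm}

For $H>1/2$, it was shown in \cite{AM} that $\theta(p,H)\to\infty$ and $\theta(p,H)/p\to0$ as $p\to\infty$. Remark~2.11 there asks for sharper estimates and predicts a growth between $p^{2-2H}$ and $p^{2-2H}\log p$. The upper prediction is the correct one.

\begin{thm}\label{thm:largep}
As $p\to\infty$,
\begin{align}
\theta(p,H)&\sim\frac{(2H-1)\Gamma(H)}{2\,\Gamma(1-H)}\;p^{2-2H}\log p&&\text{if }H>1/2,\label{eq:large1}\\
\theta(p,H)&\asymp p^{2/(2H+1)}&&\text{if }H<1/2.\label{eq:large2}
\end{align}
\end{thm}

\subsection{The heat equation}

The persistence exponent of simple diffusion was introduced in \cite{DHZ,MSBC}. The reduction to a Gaussian process is usually justified by the central limit theorem. It was made rigorous for Gaussian initial data in \cite{DM1}. We show that finite variance is enough. Let $\theta_d$ be the persistence exponent of the stationary Gaussian process with correlation $\cosh(\tau/2)^{-d/2}$. It is known that $\theta_2=3/16$ \cite{PS,FTZ}.

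\begin{thm}\label{thm:heat}
Let $\{\eps_j\}_{j\in\Z^d}$ be i.i.d.\ with mean $0$ and variance $1$. Let $\Psi(\cdot,s)=e^{s\Delta}\Psi(\cdot,0)$ be the solution of the heat equation on $\R^d$ with $\Psi(x,0)=\eps_j$ for $x\in j+[-\frac12,\frac12)^d$. Then
$$
\P\big(\Psi(0,s)<0\text{ for all }s\in[0,T]\big)=T^{-\theta_d+o(1)}.
$$
\end{thm}

\section{General tools}\label{sec:tools}

Fix $\beta>0$. Let $\CC$ be the separable Banach space of continuous $f:\R\to\R$ with $e^{\beta|u|}f(u)\to0$ as $|u|\to\infty$, with norm $\|f\|:=\sup_ue^{\beta|u|}|f(u)|$. We consider processes of the form
$$
X(t):=\sum_{k\ge0}Y_k(t-k)
$$
under the following assumption.

\begin{enumerate}
\item[{\bf (A)}] The $Y_k$ are independent random elements of $\CC$ with $\sup_k\E\|Y_k\|<\infty$. They converge in law to a centered Gaussian element $G$ with $\Var(\int_\R G)>0$. For i.i.d.\ copies $G_k$ of $G$, the process $Z(t):=\sum_{k\in\Z}G_k(t-k)$ is stationary.
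\end{enumerate}

\begin{defn}
Let $I_k$ be the smallest closed interval containing $k$ and every $t$ with $Y_k(t-k)<-e^{-\beta|t-k|/2}$. Let $U_L(T)$ be the Lebesgue measure of the set of points in $[0,T]$ that lie in no $I_k$ of length $|I_k|\ge L$.
\end{defn}

Thus $I_k$ is the range over which $Y_k$ noticeably helps $X$ to stay negative. By definition,
\begin{equation}\label{eq:Inorm}
|I_k|\le\frac4\beta\log\max(1,\|Y_k\|).
\end{equation}

\begin{thm}[Invariance principle]\label{thm:inv}
Assume (A). Then the limit
$$
\theta:=-\lim_{T\to\infty}\frac1T\log\P(Z<0\on[0,T])
$$
exists and is finite, and the following hold for every $\eta>0$.
\begin{enumerate}
\item[(a)] There are $t_0,C<\infty$ such that for all large $T$,
$$
\P\big(X\le C\on[0,t_0],\ X<0\on[t_0,T]\big)\ge e^{-(\theta+\eta)T}.
$$
\item[(b)] For every sufficiently large integer $L$, every $t_0\ge 0$ and all large $T$,
$$
\P\big(X\le0\on[t_0,T]\big)\le e^{\eta T}\,\E e^{-\theta U_L(T)} .
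$$
\end{enumerate}
\end{thm}

The expectation in (b) is estimated with the next lemma. We write $\sum'$ for a sum over those $k$ for which $|I_k|\ge L$ and $I_k\cap[0,T]\neq\emptyset$.

\begin{lem}\label{lem:cover}
Let $Q_k\ge0$ be such that the pairs $(I_k,Q_k)$ are independent. Suppose that $K:=\sup_k\E e^{Q_k+\delta|I_k|}<\infty$ for some $\delta>0$. Then $\E\exp(\sum'Q_k)\le C_{K,\delta}\exp(Ke^{-\delta L}T)$.
\end{lem}

\begin{cor}\label{cor:inv}
Assume (A) and $\sup_k\E e^{\kappa|I_k|}<\infty$ for some $\kappa>0$. Then for every $t_0\ge0$,
$$
\limsup_{T\to\infty}\frac1T\log\P(X\le0\on[t_0,T])\le-\min(\theta,\kappa).
$$
\end{cor}

\begin{rem}
If the hypothesis holds for all $\kappa<\theta$, this bound matches Theorem~\ref{thm:inv}(a). The rate $\theta$ cannot be lowered. Take $Y_k=G_k$, and add to $Y_0$ an independent function which equals $-R$ on $[0,R]$ and decreases linearly in modulus to zero within distance $1$. If $R$ is exponential with rate $\kappa\in(\beta,\theta)$, then $\P(X<0\on[0,T])\gtrsim e^{-\kappa T}$.
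\end{rem}

For monotone models there is a uniform lower bound that includes the initial stretch.

\begin{lem}\label{lem:harris}
Assume (A). Suppose that the $X(t)$, $t\ge0$, are non-decreasing functions of a common family of independent real random variables, and that $\P(X(t)<0)>0$ for all $t\ge0$. Then for each $\eta>0$ there is $c>0$ with
$$
\P(X<0\on[s,T])\ge c\,e^{-(\theta+\eta)(T-s)}\qquad\text{for all }0\le s\le T.
$$
\end{lem}

Finally, we recall a consequence of the Cameron--Martin formula and H\"older's inequality; see \cite[Proposition 1.6]{AD} and \cite[Lemma 3]{Mol2}. Let a process $\Xi$ and a real variable $\zeta$ be jointly centered Gaussian, and let $g(t):=\E[\zeta\,\Xi(t)]$. Then for every measurable set $A$ with $\P(\Xi\in A)>0$,
\begin{equation}\label{eq:shift}
\Big|\sqrt{-\log\P(\Xi+g\in A)}-\sqrt{-\log\P(\Xi\in A)}\Big|\le\sqrt{\E\zeta^2/2}.
\end{equation}

\section{Proof of Theorem \ref{thm:linear}}\label{sec:linear}

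From now on $h:=p+H$. For a sequence $x=(x_i)_{i\ge1}$ put
$$
(\LL x)(t):=e^{-ht}\int_0^{e^t}\sigma(\lceil y\rceil)\,x_{\lceil y\rceil}\,dy\quad(t\ge0),\qquad(\LL x)(t):=(1+t)_+\,(\LL x)(0)\quad(t<0).
$$
With $X:=\LL\xi$ and $T:=\log n$ we have $q_n=\P(X<0\on[0,T])$. In this section we write
$$
\theta:=\theta(p,H),\qquad\omega:=\gamma-\tfrac12,\qquad b:=\min(h,\nu),\qquad\mu:=\frac{1-H}{\gamma}.
$$
Note that $\gamma=\nu+1-H$ and $1-H\le\omega$. The parameter $\beta>0$ is small and tends to $0$ at the end. Constants in $\lesssim$ may depend on $\beta$, but those in $O(\beta)$ and $O(\beta T)$ do not.

For $k\ge0$ let $B_k^+:=\Z\cap[e^k,e^{k+1})$ and $B_k^-:=\{1-j:j\in B_k^+\}$. These sets partition $\Z$, and we call them \emph{pieces}. Set $a_l:=0$ for $l<0$. For a sequence $\zeta=(\zeta_j)$, let $X_k^\pm[\zeta]$ be the image under $\LL$ of $\big(\sum_{j\in B_k^\pm}a_{i-j}\zeta_j\big)_{i\ge1}$. Put
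$$
X_k^\pm:=X_k^\pm[\eps],\qquad Y_k(u):=X_k^+(k+u)+X_k^-(k+u),
$$
so that $X(t)=\sum_kY_k(t-k)$. The size of $X_k^\pm(t)$ for $t\ge-1$ is described by
$$
\psi_k^-(t):=\begin{cases}e^{(1-H)t-\omega k},&t\le k,\\ e^{k/2-\nu k-b(t-k)},&t\ge k,\end{cases}
\qquad
\psi_k^+(t):=\max\big(e^{-h(t-k)},e^{k/2-\nu t}\big)\,{\bf 1}\{t\ge k-1\}.
$$
Observe that $X_k^+[\zeta]$ vanishes for $t\le k-1$, and that
\begin{equation}\label{eq:psi}
\psi_k^\pm(k+u)\lesssim\min(e^{\omega u},e^{-bu}).
\end{equation}
Let $\|f\|_{k,\pm}$ be the supremum of $e^{-\beta|t-k|}|f(t)|/\psi_k^\pm(t)$ over those $t\ge-1$ for which $\psi_k^\pm(t)>0$. Finally, let
$$
N_k^\pm:=1+2\,\|\min(X_k^\pm,0)\|_{k,\pm},\qquad V_k^\pm:=\max\Big(1,\max_{j\in B_k^\pm}(-\eps_j)\Big).
$$
We need three lemmas, which are proved at the end of the section.

\begin{lem}\label{lem:moment}
Let $r\ge2$ and $K\ge1$. Let the $\zeta_j$ be independent and centered, with $\E\zeta_j^2\le1$ and $\|\zeta_j\|_{L^r}\le Ke^{k(1/2-1/r)}$. Then $\E\|X_k^\pm[\zeta]\|_{k,\pm}^r\le C_rK^r$, uniformly in $k$. If instead $\zeta_j\equiv e^{-k/2}$, then $\|X_k^\pm[\zeta]\|_{k,\pm}\lesssim1$.
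\end{lem}

\begin{lem}\label{lem:conv}
The $Y_k$ satisfy (A), and $Z$ has the law of a positive multiple of $Z_{p,H}$.
\end{lem}

\begin{lem}\label{lem:FN}
We have $\sup_k\E(N_k^\pm)^2<\infty$. Moreover, for every $r<\infty$,
$$
\sup_k\E\Big[(N_k^\pm)^r;\ V_k^\pm<e^{k/2}(N_k^\pm)^{1-\beta}\Big]<\infty.
$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let $R_n$ be the expectation in \eqref{eq:main}. Then $R_n\ge n^{-\theta}$, and
\begin{equation}\label{eq:Rn}
R_n\asymp\sum_{v=0}^\infty\P(V\ge e^v)\,e^{v/\gamma}\min(1,e^{v/\nu}/n)^\theta .
\end{equation}

{\it Step 1: The lower bound.} Fix $\eta>0$. We claim that, uniformly in $x\ge1$ and $n$,
\begin{equation}\label{eq:lowerx}
q_n\gtrsim n^{-\eta}\,\P(V\ge x)\,x^{1/\gamma}\min(1,x^{1/\nu}/n)^\theta .
\end{equation}
This suffices. Indeed, $\P(V\ge x)\le x^{-2}$ and $1/\gamma<2$, so the terms with $v>C\log n$ in \eqref{eq:Rn} are negligible when $C$ is large.

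Each $X(t)$, $t\ge0$, is centered, non-constant and non-decreasing in the $\eps_j$. So Lemma~\ref{lem:harris} applies, and it gives \eqref{eq:lowerx} for bounded $x$. For large $x$, let $\mathcal J:=\{j\in\Z:x^{1/\gamma}\le-j<2x^{1/\gamma}\}$. If $j\in\mathcal J$, then $a_{i-j}\gtrsim\min(1/x,i^{-\gamma})$ for all $i\ge1$. If moreover $\eps_j\le-x$, the contribution of $\eps_j$ to $X(t)$ is therefore at most
$$
-g(t),\qquad g(t):=c\min\big(e^{(1-H)t},xe^{-\nu t}\big),\qquad t\ge0,
$$
for some $c>0$. Let $X^{(j)}$ be $X$ with $\eps_j$ replaced by $0$. By Lemma~\ref{lem:moment} with $r=2$ and by \eqref{eq:psi}, $\E\sup_{[m,m+1]}|X^{(j)}|$ is bounded uniformly in $m$ and $j$. Put $t_1:=\nu^{-1}\log x-t_0$. Markov's inequality on unit intervals gives
$$
\P\big(X^{(j)}(t)\ge g(t)\text{ for some }t\in[t_0,t_1]\big)\lesssim e^{-(1-H)t_0}+e^{-\nu t_0}.
$$
Fix $t_0$ so that this probability is at most $1/4$. The probability that some other index in $\mathcal J$ has an innovation $\le-x$ is $O(x^{1/\gamma-2})$, hence at most $1/4$ for large $x$. Both events are independent of $\eps_j$. Summing over the position of the unique large innovation gives
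$$
\P(X<0\on[t_0,t_1])\ge\tfrac12|\mathcal J|\,\P(\eps_0\le-x).
$$
Now \eqref{eq:lowerx} follows from Harris' inequality and Lemma~\ref{lem:harris}, applied on $[0,t_0]$ and, if $t_1<T$, on $[t_1,T]$.

\medskip
{\it Step 2: The ranges of the pieces.} Let $J_k^\pm$ be the smallest closed interval containing $[k-1,k]$ and all $t\ge-1$ with
\begin{equation}\label{eq:J}
N_k^\pm\,\psi_k^\pm(t)\,e^{2\beta|t-k|}\ge1 .
\end{equation}
If $Y_k(t-k)<-e^{-\beta|t-k|/2}$, then \eqref{eq:J} holds for one of the two signs. Hence $I_k\subset J_k^+\cup J_k^-$. Let $\kappa_\beta$ be the harmonic mean of $\omega-2\beta$ and $b-2\beta$. By \eqref{eq:psi},
\begin{equation}\label{eq:Jlength}
e^{\kappa_\beta|J_k^\pm|}\lesssim(N_k^\pm)^2 .
\end{equation}
The two signs are independent, so Lemma~\ref{lem:FN} gives $\sup_k\E e^{\kappa_\beta|I_k|}<\infty$. If $\theta\le\kappa_0$, then Corollary~\ref{cor:inv} with $\beta\to0$ yields $q_n\le n^{-\theta+o(1)}$, and we are done.

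Assume from now on that $\theta>\kappa_0$. Then $h>\nu$. To see this, suppose $h\le\nu$. By \eqref{eq:apriori}, $\theta\le h=b$. Also $\theta\le\omega$: for $\gamma>1$ because $\omega=\nu$, and for $\gamma<1$ because then $p<0$ and $\omega=1-H$. This gives $\theta\le\kappa_0$, a contradiction.

So $b=\nu$. Consequently $\kappa_0=\mu$ if $\gamma<1$, and $\kappa_0=\omega>\mu$ if $\gamma>1$. Thus
$$
\mu':=\min(\mu,\kappa_\beta-\beta)\quad\text{satisfies}\quad\mu'=\mu-O(\beta)\ \text{ and }\ 0<\mu'<\theta .
$$

\medskip
{\it Step 3: Exceptional pieces.} Fix a piece $B_k^\pm$, and write $N=N_k^\pm$ and $J=J_k^\pm=[s,t]$. Call the piece \emph{exceptional} if
\begin{equation}\label{eq:exc}
V_k^\pm\ge e^{k/2}N^{1-\beta}\qquad\text{and}\qquad Ne^{k/2-\nu t+2\beta(t-k)}\ge1 .
\end{equation}
Set $Q_k^\pm:=\mu'|J|$ if the piece is exceptional, and $Q_k^\pm:=\theta|J|$ otherwise. We claim that
\begin{equation}\label{eq:Q}
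\sup_k\E\exp\big(Q_k^\pm+\beta|J_k^\pm|\big)<\infty .
\end{equation}
On the event that the piece is exceptional, this follows from \eqref{eq:Jlength} and $\mu'+\beta\le\kappa_\beta$. If the first condition in \eqref{eq:exc} fails, it follows from \eqref{eq:Jlength} and the second part of Lemma~\ref{lem:FN}. Suppose the second condition fails. For the sign $-$, this forces $t=k$, and then $J=[k-1,k]$, because the left side of \eqref{eq:J} is largest at $k$. For the sign $+$, we have $s=k-1$ and $Ne^{-(h-2\beta)(t-k)}\ge1$. In both cases $|J|\le1+(\log N)/(h-2\beta)$. Since $\theta\le h$, we get $e^{(\theta+\beta)|J|}\lesssim N^2$. This proves \eqref{eq:Q}. Hence Lemma~\ref{lem:cover} applies to $Q_k:=Q_k^++Q_k^-$.

Next we locate the interval of an exceptional piece. Put $y:=\log N+k/2$. Then
\begin{equation}\label{eq:ends}
\nu t\le y+2\beta(t-k),\qquad\gamma k\le y+(1-H)(s+1)+2\beta(k-s).
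\end{equation}
The first inequality is the second condition in \eqref{eq:exc}. It implies $\nu k\le y$, which gives the second inequality when $s=k-1$. When $s<k-1$, the sign is $-$, and the second inequality follows from \eqref{eq:J} at the point $s$.

Let $\Omega$ be the event that every piece whose interval meets $[0,T]$ has $k\le DT$ and $\log N\le DT$. By Lemma~\ref{lem:FN}, \eqref{eq:Jlength} and Markov's inequality,
$$
\P(\Omega^c)\lesssim DTe^{-2DT}+e^{-\kappa_\beta(D-1)T}.
$$
So we can fix $D$, independent of small $\beta$, such that $\P(\Omega^c)\le e^{-\theta T}$ for large $T$. On $\Omega$, consider an exceptional piece whose interval meets $[0,T]$, and let $v:=\lfloor\log V_k^\pm\rfloor$. By \eqref{eq:exc}, $y\le v+1+\beta DT$. So for large $T$, \eqref{eq:ends} gives
$$
t\le v/\nu+C_1\beta T,\qquad k\le\mu s+v/\gamma+C_1\beta T,
$$
with $C_1$ independent of $\beta$. In other words, $J\cap[0,T]\subset[\bar s,\bar t\,]$, where
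\begin{equation}\label{eq:bars}
\bar s:=\mu^{-1}\big(k-v/\gamma-C_1\beta T\big)_+,\qquad\bar t:=\min\big(T,\ v/\nu+C_1\beta T\big)
\end{equation}
depend only on $k$ and $v$.

\medskip
{\it Step 4: The upper bound.} If no exceptional piece has an interval meeting $[0,T]$, then $\theta U_L(T)\ge\theta T-\sum'Q_k$. Otherwise, among such pieces choose one whose interval has the largest right endpoint. Say it is $B_k^\pm$, with value $v$, and work on $\Omega$.

We count the uncovered points of $[0,\bar s]$ with weight $\mu'$, and those of $[\bar t,T]$ with weight $\theta$. Up to endpoints, the chosen piece covers nothing in either set, and no exceptional piece covers anything in $[\bar t,T]$. Therefore
$$
\theta U_L(T)\ge\mu'\bar s+\theta(T-\bar t\,)-Q_k^\mp-{\sum_{k'\ne k}}'\,Q_{k'} .
$$
The last two terms are independent of $V_k^\pm$. Also $\P(\lfloor\log V_k^\pm\rfloor=v)\lesssim e^k\,\P(V\ge e^v)$. Given $\eta>0$, take $L$ large and sum over the choice of the piece and of $v$. By Lemma~\ref{lem:cover} and \eqref{eq:Q},
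$$
\E e^{-\theta U_L(T)}\lesssim e^{\eta T}\Big(e^{-\theta T}+\sum_{k\le DT}\ \sum_{v:\,\bar s\le T}\P(V\ge e^v)\,e^{k-\mu'\bar s}\,e^{-\theta(T-\bar t\,)}\Big).
$$
By \eqref{eq:bars} and $\mu'=\mu-O(\beta)$,
$$
e^{k-\mu'\bar s}\le e^{v/\gamma+O(\beta T)},\qquad e^{-\theta(T-\bar t\,)}\le e^{O(\beta T)}\min(1,e^{v/\nu}/n)^\theta .
$$
Theorem~\ref{thm:inv}(b) and \eqref{eq:Rn} now give $q_n\lesssim n^{2\eta+O(\beta)}R_n\log n$. Letting $\eta,\beta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
By \eqref{eq:Rn}, $R_n=n^{-\theta+o(1)}$ if and only if $\P(V\ge x)\le x^{-r_c+o(1)}$. For the necessity, consider the term with $v=\lceil\nu\log n\rceil$. This tail bound is equivalent to the moment condition in (a). Part (b) follows on inserting the tail into \eqref{eq:Rn}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moment}]
By the inequalities of Doob and Rosenthal, for real numbers $c_j$,
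\begin{equation}\label{eq:ros}
\Big\|\max_{m}\Big|\sum_{j\in B_k^\pm,\,j\le m}c_j\zeta_j\Big|\Big\|_{L^r}\lesssim Ke^{k/2}\max_j|c_j| .
\end{equation}
If $\zeta_j\equiv e^{-k/2}$, this holds trivially with $K=1$. We use no other property of $\zeta$.

For $j\in B_k^-$ and $i\ge1$ we have $a_{i-j}\lesssim(i+e^k)^{-\gamma}$. Apply \eqref{eq:ros} for each $i$ and sum. Since $p>-1$ and $p+1-\gamma=h-\nu$, we get for integers $m\ge-1$
$$
\Big\|\sup_{[m,m+1]}|X_k^-[\zeta]|\Big\|_{L^r}\lesssim Ke^{k/2-hm}\sum_{i\le e^{m+2}}i^p(i+e^k)^{-\gamma}\lesssim K(1+|m-k|)\,\psi_k^-(m).
$$
For $j\in B_k^+$ the same estimate covers the terms with $i>e^{k+2}$, and $\psi_k^-\lesssim\psi_k^+$ on $[k-1,\infty)$. We group the terms with $i\le e^{k+2}$ by the lag $l=i-j$. For each $l$, apply \eqref{eq:ros} with $c_j=\sigma(j+l)\lesssim e^{pk}$. Since $\sum_{l\le e^{k+2}}a_l\lesssim e^{(H-1/2)k}$, the maximal partial sum of these terms has $L^r$ norm $\lesssim Ke^{hk}$. They therefore contribute $\lesssim Ke^{-h(m-k)}\le K\psi_k^+(m)$ on $[m,m+1]$, for $m\ge k-1$. Dividing by $e^{\beta|m-k|}\psi_k^\pm(m)$ and summing over $m$ proves the lemma.
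\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conv}]
By Lemma~\ref{lem:moment} and \eqref{eq:psi}, $\sup_k\E\|Y_k\|<\infty$, and $\E\sup_{|u|\ge R}e^{\beta|u|}|Y_k(u)|\to0$ as $R\to\infty$, uniformly in $k$. So it suffices to prove convergence on each interval $[-R,R]$.

For tightness, group the terms by the lag $l$ as above. Only lags $l\lesssim e^k$ occur. So on $[-R,R]$ we have $e^{hu}Y_k(u)=\sum_lc_lM_l(u)$, where $c_l=e^{-(H-1/2)k}a_l$ and $\sum_lc_l\lesssim1$. Here $M_l$ is an interpolated partial sum process of the $\eps_j$, which on $[-R,R]$ makes $O(e^k)$ steps with coefficients $O(e^{-k/2})$. Its expected modulus of continuity at scale $\delta$ tends to $0$ as $k\to\infty$ and then $\delta\to0$, uniformly in $l$. To see this, split $\eps_j$ into a bounded centered part and a part of small variance, and apply Doob's inequality in $L^4$ and $L^2$ respectively. The triangle inequality gives tightness of $Y_k$.

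The coefficient of $\eps_j$ in $e^{k/2}e^{hu}Y_k(u)$ is bounded. As $j/e^k\to z\ne e^u$, it converges to $K(e^u,z)$, where
$$
K(y,z):=\int_0^yx^p(x-z)^{-\gamma}{\bf 1}\{x>z\}\,dx\ \ (\gamma<1),\qquad K(y,z):=z^p\,{\bf 1}\{0<z<y\}\sum_la_l\ \ (\gamma>1).
$$
By Lindeberg's theorem, the limit of $Y_k$ is $G(u)=e^{-hu}\int_{1\le|z|<e}K(e^u,z)\,dW(z)$, with $W$ a Brownian motion. Since $K\ge0$, we have $\Var(\int G)>0$. As $K$ is homogeneous of degree $h-1/2$, the process $Z$ has the law of $e^{-ht}\int_\R K(e^t,z)\,dW(z)$. For $\gamma>1$ this is a multiple of $Z_{p,1/2}$. For $\gamma<1$ it is a multiple of $Z_{p,H}$, because $\int_{-\infty}^{\min(x,x')}(x-z)^{-\gamma}(x'-z)^{-\gamma}dz=c\,|x-x'|^{2H-2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:FN}]
The first claim follows from Lemma~\ref{lem:moment} with $r=2$. The second uses a one-sided version of the Fuk--Nagaev truncation. Let $\lambda\ge1$ and $y:=e^{k/2}(2\lambda)^{1-\beta}$, and let $\bar\eps_j:=\max(-y,\min(\eps_j,y))$. On the event
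$$
E_\lambda:=\big\{\lambda\le N_k^\pm<2\lambda,\ V_k^\pm<e^{k/2}(N_k^\pm)^{1-\beta}\big\}
$$
we have $\eps_j\ge\bar\eps_j$ for all $j\in B_k^\pm$. The coefficients are non-negative, so $X_k^\pm\ge X_k^\pm[\bar\eps]$ there.

Put $\zeta_j:=\bar\eps_j-\E\bar\eps_j$. Since $|\E\bar\eps_j|\le1/y\le e^{-k/2}$, the last statement of Lemma~\ref{lem:moment} gives $\lambda\le C+2\|X_k^\pm[\zeta]\|_{k,\pm}$ on $E_\lambda$. The $\zeta_j$ satisfy the hypothesis of that lemma with $K=4\lambda^{1-\beta}$, for any exponent $r'\ge2$. By Markov's inequality, $\P(E_\lambda)\le C_{r'}\lambda^{-\beta r'}$. Take $r'>r/\beta$ and sum over $\lambda=1,2,4,\dots$
\end{proof}

\section{The Gaussian case}\label{sec:gauss}

\subsection{Proof of Theorem \ref{thm:gauss}}

{\it Step 1: Decomposition into frequency bands.} Write $\xi_j=\int_{-\pi}^\pi e^{ij\lambda}\,dW_\rho(\lambda)$, where $\rho$ is the symmetric spectral measure. By \cite[Theorem 1.1]{DU}, the assumption on the variance is equivalent to $\rho([-x,x])\sim c'x^{2-2H}$ as $x\downarrow0$. After multiplying $\xi$ by a constant, we may thus assume that
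$$
\rho_k(A):=e^{2(1-H)k}\rho(e^{-k}A)\quad\text{converges vaguely to}\quad|\lambda|^{1-2H}d\lambda .
$$
Let $A_0:=\{\pi/e<|\lambda|\le\pi\}$ and $X:=\LL\xi$. Let $Y_k(t-k)$ be the part of $X(t)$ coming from the band $e^{-k}A_0$. The $Y_k$ are independent and Gaussian, with
$$
\E Y_k(u)Y_k(u')=\int_{A_0}\Phi_k(u,\lambda)\overline{\Phi_k(u',\lambda)}\,\rho_k(d\lambda).
$$
Here $\Phi_k(u,\lambda):=e^{-(1-H)k}(\LL x)(k+u)$ for the sequence $x_j=\exp(ije^{-k}\lambda)$. Locally uniformly,
$$
\Phi_k(u,\lambda)\to\Phi(u,\lambda):=e^{-hu}\int_0^{e^u}x^pe^{i\lambda x}\,dx .
$$
Let $\lambda\in A_0$. For $u\le0$ the triangle inequality gives $|\Phi_k|\lesssim e^{(1-H)u}$. For $u\ge0$, Abel summation over $j>e^k$ and monotonicity of $\sigma$ give $|\Phi_k|\lesssim e^{-hu}(1+e^{pu})$. So with $3\beta:=\min(H,1-H,h)$,
\begin{equation}\label{eq:Phi}
|\Phi_k(u,\lambda)|\lesssim e^{-3\beta|u|},\qquad|\partial_u\Phi_k(u,\lambda)|\lesssim e^{|u|},\qquad\lambda\in A_0 .
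\end{equation}
Dudley's bound now gives $\E\sup_{[u,u+1]}|Y_k|\lesssim e^{-2\beta|u|}$, and the derivative bound gives local tightness. Hence $\sup_k\E\|Y_k\|<\infty$, and $Y_k$ converges in $\CC$ to the Gaussian process $G$ with covariance $\int_{A_0}\Phi(u,\lambda)\overline{\Phi(u',\lambda)}|\lambda|^{1-2H}d\lambda$. By scaling, the covariance of $Z$ is the same integral over $\R$. So $Z$ is a multiple of $Z_{p,H}$, by the spectral representation of $B^H$.

\medskip
{\it Step 2: The spectral density of the limit.} Integration by parts gives
$$
\int_\R e^{-i\tau u}\Phi(u,\lambda)\,du=\frac1{h+i\tau}\int_0^\infty x^{-H-i\tau}e^{i\lambda x}dx=\frac{\Gamma(1-H-i\tau)(-i\lambda)^{H-1+i\tau}}{h+i\tau}.
$$
The spectral density of $Z$ is $(2\pi)^{-1}\E|\int e^{-i\tau u}G(u)du|^2$. It is therefore proportional to
\begin{equation}\label{eq:density}
\frac{\cosh(\pi\tau)\,|\Gamma(1-H+i\tau)|^2}{\tau^2+h^2}.
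\end{equation}
This is positive at $0$, so (A) holds. In particular, the limit defining $\theta(p,H)$ exists and is finite. The norms $\|Y_k\|$ have uniformly Gaussian tails, so by \eqref{eq:Inorm} all exponential moments of $|I_k|$ are bounded. Corollary~\ref{cor:inv} gives $q_n\le n^{-\theta(p,H)+o(1)}$.

\medskip
{\it Step 3: The initial stretch.} It suffices to find a Gaussian variable $\zeta$ such that $g(t):=\E[\zeta X(t)]>0$ for all $t\ge0$. Indeed, on the event in Theorem~\ref{thm:inv}(a) we then have $X-C'g<0$ on $[0,T]$ for a constant $C'$. By \eqref{eq:shift}, $\sqrt{-\log q_n}\le\sqrt{(\theta(p,H)+\eta)T}+O(1)$, which is the lower bound.

Let $\chi(\lambda):=|\lambda|^{2H-1}(|\lambda|^{\beta-H}-1)_+$. Then $\chi(e^{-k}\lambda)=e^{(1-H-\beta)k}\chi_k(\lambda)$, where the $\chi_k$ are uniformly bounded and equicontinuous on $A_0$. For an integer $R\ge 1$ put
$$
\zeta:=e^{(1-H)R}\int\chi(e^R\lambda)\,dW_\rho(\lambda).
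$$
Its variance is $\lesssim\sum_ke^{-2\beta k}<\infty$. For $t\in[0,R]$ we have $g(t)>0$, because $\cos(j\lambda)>0$ whenever $j\le\lceil e^R\rceil$ and $|\lambda|\le e^{-R}$. For $u\ge0$, splitting into bands gives
$$
g(R+u)=\sum_{k\ge0}e^{-\beta k}\int_{A_0}\Phi_{R+k}(u-k,\lambda)\,\chi_k(\lambda)\,\rho_{R+k}(d\lambda).
$$
Replace $\Phi_{R+k}$ and $\rho_{R+k}$ by their limits. By \eqref{eq:Phi}, this changes the $k$th integral by at most $o(1)e^{-2\beta|u-k|}$ as $R\to\infty$, uniformly in $k$ and $u$. Hence
$$
g(R+u)=e^{-hu}\int_0^{e^u}x^p\,r(x)\,dx+o(1)e^{-\beta u},\qquad r(x):=\int_\R e^{i\lambda x}(|\lambda|^{\beta-H}-1)_+\,d\lambda .
$$
By convexity, $(|\lambda|^{\beta-H}-1)_+$ is a mixture of the triangles $(\ell-|\lambda|)_+$, with mixing measure at least $c\,\ell^{\beta-H-2}d\ell$ on $(0,1)$. Their Fourier transforms are non-negative, and of order $\ell^2$ when $\ell x\le1$. So $r(x)\gtrsim(1+x)^{H-\beta-1}$, and the main term above is $\gtrsim e^{-\beta u}$. Thus $g>0$ on $[0,\infty)$ when $R$ is large. \qed

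\subsection{Proof of Theorem \ref{thm:largep}}

For $H>1/2$ the mechanism is entropic repulsion, as in \cite{BDZ}. For a fixed process with non-summable correlations it is studied in \cite{DM2,FFMu}.

Normalize $Z=Z_{p,H}$ to have variance one. Let $f$ be its spectral density, and let $\mathfrak m:=2\pi f(0)$ be the integral of its correlation function. By Stirling's formula, the numerator in \eqref{eq:density} is asymptotic to $\pi|\tau|^{1-2H}$ as $|\tau|\to\infty$. So for $h\ge1$,
\begin{equation}\label{eq:f1}
f(\tau)\asymp\frac{h^{2H}(1+|\tau|)^{1-2H}}{\tau^2+h^2}\lesssim h^{2H}|\tau|^{-1-2H}.
\end{equation}
Moreover, as $h\to\infty$,
\begin{equation}\label{eq:f2}
hf(hy)\to f_*(y):=\frac{\sin(\pi H)}{\pi}\,\frac{|y|^{1-2H}}{1+y^2},\qquad\mathfrak m\sim\frac{2\Gamma(1-H)}{\Gamma(H)}\,h^{2H-2}.
\end{equation}
The convergence is locally uniform on $y\ne0$, and $f_*$ is a probability density.

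\medskip
{\it Step 1: Upper bounds.} For $u>0$ let $P(u):=\P(\sup_{[0,1/h]}|Z|<u)$. By the Gaussian correlation inequality \cite{Roy}, $\P(Z<u\on[0,T])\ge P(u)^{\lceil hT\rceil}$. The variable $\int_{-\sqrt T}^{T+\sqrt T}Z$ has variance $\mathfrak mT(1+o(1))$. Its covariance with $Z(t)$ is $\mathfrak m(1+o(1))$, uniformly on $[0,T]$. So \eqref{eq:shift} gives
\begin{equation}\label{eq:up}
\sqrt{\theta(p,H)}\le\sqrt{-h\log P(u)}+\frac u{\sqrt{2\mathfrak m}} .
\end{equation}
By \eqref{eq:f1}, $\E(Z(t)-Z(0))^2\lesssim(h|t|)^{2H}$. Hence $\E\sup_{[0,1/h]}|Z|\le c_0$, with $c_0$ independent of $h$.

For $H>1/2$ take $u=c_0+\sqrt{2(2H-1)\log h}$. The Borell--TIS inequality gives $1-P(u)\le h^{1-2H}$. So the first term in \eqref{eq:up} is negligible, and
$$
\theta(p,H)\le(1+o(1))\,\frac{(2H-1)\log h}{\mathfrak m}.
$$

For $H<1/2$ we use Talagrand's small ball bound \cite[Theorem 3.8]{LS}. As the covering numbers of $[0,1/h]$ at radius $u$ are $O(u^{-1/H})$, it gives $-\log P(u)\lesssim u^{-1/H}$ for $u\le1$. Taking $u=h^{H(2H-1)/(2H+1)}$ in \eqref{eq:up} yields $\theta(p,H)\lesssim h^{2/(2H+1)}$.

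\medskip
{\it Step 2: Sampling.} For $\Delta>0$, the sequence $\{Z(j\Delta)\}$ has the continuous spectral density $F_\Delta/2\pi$ on $[-\pi,\pi]$, where
$$
F_\Delta(x):=\frac{2\pi}\Delta\sum_{k\in\Z}f\Big(\frac{x+2\pi k}\Delta\Big).
$$
By \eqref{eq:f1}, $F_\Delta(0)=\mathfrak m/\Delta+O((h\Delta)^{2H})$. The average $\bar Z$ of $Z(\Delta),\dots,Z(n\Delta)$ satisfies $n\Var\bar Z\to F_\Delta(0)$. Let $p_n$ be the probability that these $n$ values are all negative.

\medskip
{\it Step 3: The lower bound for $H>1/2$.} Fix a small $\eta>0$ and take $\Delta=K/h$. Then $F_\Delta(x)$ is a Riemann sum of $hf(h\,\cdot)$ with mesh $2\pi/K$. By \eqref{eq:f2}, we can fix $K$ so that $F_\Delta\ge1-\eta$ everywhere, for all large $h$. So in law $Z(j\Delta)=\sqrt{1-\eta}\,W_j+Z'_j$, where the $W_j$ are i.i.d.\ standard normal and $Z'$ is an independent centered Gaussian sequence. Condition on $Z'$ and use log-concavity of the normal distribution function. With $\bar Z'$ the average of $Z_1',\dots,Z_n'$, this gives
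$$
p_n\le\P(\bar Z'<-u)+\P\big(W_1<u/\sqrt{1-\eta}\big)^n .
$$
Since $\Var\bar Z'\le\Var\bar Z$, we obtain
$$
\theta(p,H)\ge\min\Big(\frac{u^2}{2\Delta F_\Delta(0)},\ \frac{\P(W_1>u/\sqrt{1-\eta})}\Delta\Big).
$$
Take $u^2=2(1-\eta)(2H-1-\eta)\log h$. The second term is $h^{2-2H+\eta+o(1)}$, while $\Delta F_\Delta(0)\sim\mathfrak m$. So the first term is the smaller one. Letting $h\to\infty$ and then $\eta\to0$ gives the bound matching Step 1. With \eqref{eq:f2}, this proves \eqref{eq:large1}.

\medskip
{\it Step 4: The lower bound for $H<1/2$.} By the Kolmogorov--Szeg\H{o} formula, the one-step prediction variance of the sampled sequence is $s^2=\exp(\frac1{2\pi}\int_{-\pi}^\pi\log F_\Delta)$. So the joint density of the $n$ samples is at most $(2\pi s^2)^{-n/2}$. The set of negative vectors with average at least $-u$ has volume $(un)^n/n!\le(eu)^n$. Choosing $u=s/4$ gives
$$
p_n\le\P(\bar Z<-s/4)+2^{-n},\qquad\text{so}\qquad\theta(p,H)\ge\frac1\Delta\min\Big(\frac{s^2}{32F_\Delta(0)},\log2\Big).
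$$
This holds for all $(p,H)$, and shows that $\theta(p,H)>0$. Now let $H<1/2$, $h\ge1$ and $\Delta=h^{-2/(2H+1)}$. Then $h\Delta\le1$ and $F_\Delta(0)\lesssim(h\Delta)^{2H}$. The term $k=0$ and \eqref{eq:f1} give $F_\Delta(x)\gtrsim(h\Delta)^{2H}|x|^{1-2H}$, so $s^2\gtrsim(h\Delta)^{2H}$. Hence $\theta(p,H)\gtrsim1/\Delta$, which proves \eqref{eq:large2}. \qed

\section{Proof of Theorem \ref{thm:heat}}\label{sec:heat}

Let $X(t):=e^{dt/4}\Psi(0,e^t)$ for $t\ge0$, and $X(t):=(1+t)_+X(0)$ for $t<0$. Let $Y_k(t-k)$ be the part of $X(t)$ coming from the $O(e^{dk/2})$ sites $j$ with $e^k\le1+|j|^2<e^{k+1}$. The coefficient of such an $\eps_j$, and its derivative in $t$, are $\lesssim e^{-dt/4}\exp(-ce^{k-t})$. Hence
$$
\E\big[Y_k(u)^2+Y_k'(u)^2\big]\lesssim e^{-du/2}\exp(-2ce^{-u}).
$$
Let $\beta$ be small. By Sobolev's inequality on unit intervals, the $Y_k$ are tight in $\CC$, and
$$
N_k:=1+\sup_u|Y_k(u)|\max\big(e^{-u/\beta},e^{(d/4-\beta)u}\big)
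$$
has bounded second moments. Let $\mathsf p_s$ be the heat kernel and $W$ white noise on $\R^d$. By Lindeberg's theorem, $Y_k$ converges to $G(u)=e^{du/4}\int_{1\le|z|^2<e}\mathsf p_{e^u}(z)\,dW(z)$. The corresponding process $Z$ has correlation $\cosh(\tau/2)^{-d/2}$, and $\Var(\int G)>0$ because the kernel is positive. So (A) holds with $\theta=\theta_d$.

We have $|I_k|\le(4/d+O(\beta))\log N_k$, so $\sup_k\E e^{d|I_k|/4}<\infty$. Since $\cosh(\tau/2)^{-d/2}\ge e^{-d|\tau|/4}$, Slepian's lemma gives $\theta_d\le d/4$. The upper bound now follows from Corollary~\ref{cor:inv}. Lemma~\ref{lem:harris} gives the lower bound for times $s\in[1,T]$. As in the proof of that lemma, the times $s\in[0,1]$ cost only a constant factor. \qed

\section{Proof of the general tools}\label{sec:prooftools}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Until the end of Step 4, $\theta$ denotes the lower limit of $-T^{-1}\log\P(Z<0\on[0,T])$. Write $w(u):=e^{-\beta|u|}$ and $C_\beta:=\sup_t\sum_{k\in\Z}w(t-k)$.

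\medskip
{\it Step 1: Shifts.} Let $\varphi(u):=\E[G(u)\int G]/\Var(\int G)$. Then $\varphi\in\CC$ and $\int\varphi=1$. The sum $\sum_k\varphi(t-k)$ is a constant multiple of $\int\cov(Z(t),Z(s))\,ds$, which does not depend on $t$. Hence
\begin{equation}\label{eq:unity}
\sum_{k\in\Z}\varphi(t-k)=1\qquad\text{for all }t.
\end{equation}
By \eqref{eq:shift}, adding $\lambda_k\varphi$ to each $G_k$ changes $\sqrt{-\log\P}$ of any event by at most $C(\sum_k\lambda_k^2)^{1/2}$. Take $\lambda_k=2\delta$ for $k\in[-T,2T]$ and $\lambda_k=0$ otherwise. For large $T$ this raises $Z$ by more than $\delta$ on $[0,T]$. So for all $\delta>0$,
\begin{equation}\label{eq:level}
\sqrt{-\log\P(Z<0\on[0,T])}\le\sqrt{-\log\P(Z\le\delta\on[0,T])}+C\delta\sqrt T .
\end{equation}
By Fernique's theorem, $\E e^{3c\|G\|^2}<\infty$ for some $c>0$. For large $R$, the event that $\|G_k\|\le R(1+\operatorname{dist}(k,[0,T]))$ for all $k$ therefore has probability at least $2^{-T-2}$. On this event $Z\le CR$ on $[0,T]$. So \eqref{eq:level} shows that $\theta<\infty$.

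\medskip
{\it Step 2: Cutting a persistent path at two quiet points.} Fix $\eta\in(0,1/4)$. For $a\in\Z$ let $M_a:=\sup_k\|G_k\|/(1+|k-a|)$. For integers $T$,
$$
\sum_{a=0}^TM_a^2\le\sum_kv_k\|G_k\|^2,\qquad v_k:=\sum_{a=0}^T(1+|k-a|)^{-2}.
$$
Here $v_k\le3$ and $\sum_kv_k\le3(T+1)$. By Jensen's inequality, $\E\exp(c\sum_{a=0}^TM_a^2)\le(\E e^{3c\|G\|^2})^{T+1}$. So there is a constant $K$ with $\P(\sum_{a=0}^TM_a^2>KT)\le e^{-(\theta+1)T}$.

There are arbitrarily large integers $T$ with $\P(Z<0\on[0,T])\ge2e^{-(\theta+\eta)T}$. If $\sum_{a=0}^TM_a^2\le KT$, there are integers $a\in[0,\eta T]$ and $a'\in[T-\eta T,T]$ with $M_a,M_{a'}\le R:=\sqrt{K/\eta}$. Choose the most likely pair $(a,a')$ and translate by $a$. We obtain arbitrarily large integers $L$ such that
\begin{equation}\label{eq:quiet}
\P\big(Z<0\on[0,L],\ M_0\le R,\ M_L\le R\big)\ge e^{-(\theta+O(\eta))L}.
\end{equation}
The point is that $R$ does not depend on $L$.

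Let $F_0$ be the set of $(f_0,\dots,f_{L-1})\in\CC^L$ with
$$
\sum_{k=0}^{L-1}f_k(t-k)\le\Lambda_0\big(w(t)+w(t-L)\big)\quad\text{for all }t\in\R,\qquad\Lambda_0:=R\sum_{j\ge0}(1+j)e^{-\beta j}.
$$
On the event in \eqref{eq:quiet} we have $(G_0,\dots,G_{L-1})\in F_0$. For $t\notin[0,L]$, bound the terms of the sum directly, using $M_0,M_L\le R$. For $t\in[0,L]$, use $Z(t)<0$ and bound the terms with $k<0$ and $k\ge L$ in the same way.

\medskip
{\it Step 3: Repairing the junctions.} Let $D(t):=\operatorname{dist}(t,L\Z)$ and
$$
\lambda(t):=3\eta+16\Lambda_0\big(1-D(t)/\sqrt L\big)_+ .
$$
Then $\sum_{k=0}^{L-1}\lambda(k)^2\le19\eta^2L$ for large $L$. Let $F\subset\CC^L$ be the open neighbourhood of radius $\eta/C_\beta$, in the maximum norm, of the translate $F_0-(\lambda(k)\varphi)_{0\le k<L}$. By Step 1 and \eqref{eq:quiet},
$$
\P\big((G_0,\dots,G_{L-1})\in F\big)\ge2e^{-(\theta+O(\eta))L}.
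$$
Since $F$ is open, there is an integer $m$ such that $\P((Y_k,\dots,Y_{k+L-1})\in F)\ge e^{-(\theta+O(\eta))L}$ for all $k\ge m$.

Let $n$ be a multiple of $L$, and suppose that each of the $n/L$ consecutive blocks of $Y_m,\dots,Y_{m+n-1}$ lies in $F$. By independence, this has probability at least $e^{-(\theta+O(\eta))n}$. On this event, $\sum_{k=0}^{n-1}Y_{m+k}(t-k)$ is at most
\begin{equation}\label{eq:three}
2\Lambda_0\sum_{i=0}^{n/L}w(t-iL)+\frac\eta{C_\beta}\sum_{k=0}^{n-1}w(t-k)-\sum_{k=0}^{n-1}\lambda(k)\varphi(t-k).
\end{equation}
For $t\notin[0,n]$, each of the three terms is $O(w(t)+w(t-n))$. Let $t\in[0,n]$, and let $L$ be large.
\begin{itemize}
\item The first term is at most $8\Lambda_0e^{-\beta D(t)}\le\lambda(t)-5\eta/2$. To check this, distinguish $D(t)\le\sqrt L/2$ from $D(t)>\sqrt L/2$.
\item The second term is at most $\eta$.
\item The function $\lambda$ has Lipschitz constant $16\Lambda_0/\sqrt L$. So \eqref{eq:unity} gives $\sum_{k\in\Z}\lambda(k)\varphi(t-k)\ge\lambda(t)-\eta/2$. The indices $k\notin[0,n)$ contribute $O(w(t)+w(t-n))$ to this sum.
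\end{itemize}
Altogether, with $\Lambda$ independent of $n$, the expression \eqref{eq:three} is at most
\begin{equation}\label{eq:margin}
-\eta\,{\bf 1}\{t\in[0,n]\}+\Lambda\big(w(t)+w(t-n)\big)\qquad\text{for all }t\in\R .
\end{equation}

\medskip
{\it Step 4: Proof of (a), and existence of the limit.} The remaining $Y_k$ are independent of the event in Step 3. By Markov's inequality, there is $\Lambda'$ independent of $n$ such that, with probability at least $1/2$,
$$
\sum_{k<m}\|Y_k\|+\sum_{k\ge m+n}\|Y_k\|\,w(k-m-n)\le\Lambda' .
$$
These $Y_k$ then contribute at most $\Lambda'$ to $X(t)$ for $t\le m+n$. For $t\in[m,m+n]$ they contribute at most $\Lambda'(w(t-m)+w(t-m-n))$. Together with \eqref{eq:margin}, this gives $X\le C$ on $[0,m+n]$ and $X<0$ on $[m+M,m+n-M]$, with $C$ and $M$ independent of $n$. As $\eta$ is arbitrary, (a) follows.

The same argument applies to $Z$, with $\sum_{k<m}\|G_k\|w(m-k)$ in place of the first sum. It shows that the upper limit of $-T^{-1}\log\P(Z<0\on[0,T])$ is at most $\theta$. So the limit exists.

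\medskip
{\it Step 5: One block in the upper bound.} Part (b) is trivial if $\theta=0$. So let $0<\eta<\theta$ and $\theta':=\theta-\eta$. For an integer $a$ and $\delta>0$, consider the event
$$
E_a:=\Big\{\sum_{k=a}^{a+L-1}Y_k(t-k)\le\delta\ \text{ for all }t\in[a+2\sqrt L,\ a+L-2\sqrt L]\Big\}.
$$
First take the $G_k$ in place of the $Y_k$. For large $L$, the remaining terms of $Z$ are at most $\delta$ on this interval with probability at least $1/2$, and they are independent of $E_a$. So the Gaussian probability of $E_a$ is at most $2\P(Z\le2\delta\on[0,L-4\sqrt L])$. By \eqref{eq:level}, we can fix $\delta$ so that this is at most $\frac14e^{-\theta'L}$ for all large $L$. For large $L$ we also have $\P(\|G\|\ge e^{\beta\sqrt L/4})\le\frac12e^{-L^2}$.

Both events are given by closed sets. Call an index $k$ \emph{long} if $|I_k|>\sqrt L$. By weak convergence and \eqref{eq:Inorm}, there is an integer $m\ge t_0$ such that
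\begin{equation}\label{eq:block}
\P(E_a)\le\tfrac12e^{-\theta'L},\qquad\P(k\text{ is long})\le e^{-L^2}\qquad\text{for all }a,k\ge m .
\end{equation}

\medskip
{\it Step 6: Proof of (b).} Consider the blocks $[a,a+L]\subset[m,T]$ with $a\in m+L\Z$. We say that the indices $a,\dots,a+L-1$ belong to the block $[a,a+L]$. Call a block \emph{free} if it meets no $I_k$ with $k$ long. Since $k\in I_k$, no index belonging to a free block is long.

Suppose that $[a,a+L]$ is free and that $X\le0$ on it. Let $t$ be as in the definition of $E_a$, and let $k$ be an index not belonging to the block. Then $|t-k|\ge2\sqrt L$, and $t\notin I_k$ whether or not $k$ is long. So $Y_k(t-k)\ge-e^{-\beta|t-k|/2}$. For large $L$ these terms sum to at least $-\delta$. Hence $E_a$ occurs.

Let $\mathcal F$ be the random set of free blocks, and fix a set $\mathcal A$ of blocks. The event $\{\mathcal F=\mathcal A\}$ is the intersection of two independent events. The first says that no index belonging to a block of $\mathcal A$ is long; by \eqref{eq:block} it has probability at least $2^{-|\mathcal A|}$. The second, $D_{\mathcal A}$, says that $\mathcal A$ is exactly the set of blocks missed by the intervals of all other long indices. The events $D_{\mathcal A}$ and $E_a$, for $[a,a+L]\in\mathcal A$, are also independent. Therefore
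$$
\P(X\le0\on[t_0,T],\ \mathcal F=\mathcal A)\le\P(D_{\mathcal A})\big(\tfrac12e^{-\theta'L}\big)^{|\mathcal A|}\le\P(\mathcal F=\mathcal A)\,e^{-\theta'L|\mathcal A|}.
$$
Summing over $\mathcal A$ gives $\P(X\le0\on[t_0,T])\le\E e^{-\theta'L|\mathcal F|}$.

It remains to compare $L|\mathcal F|$ with $U_L(T)$. Let $\mathcal N$ be the number of long indices belonging to blocks. An interval meets at most two blocks without containing them, and if it contains a block, its length is at least $L$. For the indices to the left of all blocks, the traces of the $I_k$ on the blocks are nested, and likewise on the right. Hence
$$
L|\mathcal F|\ge U_L(T)-2L(\mathcal N+2)-m-L .
$$
By H\"older's inequality with exponents $\theta/\theta'$ and $\theta/\eta$,
$$
\E e^{-\theta'L|\mathcal F|}\lesssim\big(\E e^{-\theta U_L(T)}\big)^{1-\eta/\theta}\,\big(\E e^{CL\mathcal N}\big)^{\eta/\theta},\qquad C:=2\theta\theta'/\eta .
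$$
Since $U_L(T)\le T$, the first factor is at most $e^{\eta T}\E e^{-\theta U_L(T)}$. By \eqref{eq:block}, $\E e^{CL\mathcal N}\le(1+e^{CL-L^2})^T\le e^{\eta T}$ for large $L$. This proves (b) with $3\eta$ in place of $\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
If $k$ appears in $\sum'$, then $|I_k|\ge\max(L,k-T)$. So the expectation is at most $\prod_{k\ge0}(1+Ke^{-\delta\max(L,k-T)})$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inv}]
We may assume $\theta>0$. For $0<\kappa'<\min(\theta,\kappa)$ we have $\theta U_L(T)\ge\kappa'T-\sum'\kappa'|I_k|$. Apply Theorem~\ref{thm:inv}(b), and Lemma~\ref{lem:cover} with $Q_k=\kappa'|I_k|$. Then let $L\to\infty$, $\eta\to0$ and $\kappa'\uparrow\min(\theta,\kappa)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:harris}]
Events of the form $\{X<0\on[s,t]\}$ are decreasing, so they are positively correlated by Harris' inequality. By continuity of paths, each $t\ge0$ has a neighbourhood on which $X<0$ with positive probability. By compactness, $\P(X<0\on[0,t])>0$ for every $t$.

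By (A), $X(k+\cdot)$ converges in law to $Z$, uniformly on compact sets. Choose an integer $L$ with $\P(Z<0\on[0,L])>e^{-(\theta+\eta)L}$. This event is open, so there is $k_0$ with $\P(X<0\on[k,k+L])\ge e^{-(\theta+\eta)L}$ for all integers $k\ge k_0$. Cover $[s,T]$ by $[0,k_0]$ and at most $(T-s)/L+2$ such intervals, and apply Harris' inequality.
\end{proof}

\end{document}
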